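\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=24cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{eqthm}[equation]{Equivalence Theorem}
\newtheorem{add}[equation]{Addendum}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\eps{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\geo{\partial_{\infty}}
\def\taumod{\tau_{mod}}
\def\F{\mathrm{F}}
\def\Ad{\operatorname{Ad}}
\def\diam{\operatorname{diam}}
\def\Ra{\Rightarrow}
\def\ol{\overline}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}

\title{Anosov subgroups:\\ A short proof of the equivalence theorem}
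\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapovich, Leeb and Porti
that six dynamical and geometric conditions on subgroups of semisimple Lie groups
all describe the class of Anosov subgroups.
The proof uses only the Cartan decomposition, the open Bruhat cell
and basic properties of word hyperbolic groups.
It needs no building theory, no flows, no reduction to linear groups,
and it does not use Bowditch's characterization of hyperbolicity.
It also shows that antipodality can be omitted from two of the six conditions.
\end{abstract}

\tableofcontents

\section{Introduction}

Anosov subgroups, which go back to Labourie \cite{La} and to Guichard and Wienhard \cite{GW},
play in higher rank the role that convex cocompact subgroups play in rank one.
Kapovich, Leeb and Porti \cite{KLP} made this analogy precise.
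They carried several classical descriptions of convex cocompactness over to higher rank
and proved that each of them is equivalent to the Anosov property.
The purpose of this paper is to give a short and elementary proof of their theorem
in its full generality.

\medskip
We begin with the setting. All the notions below are those of \cite{KLP}.

Let $G$ be a noncompact connected semisimple Lie group with finite center,
$X=G/K$ its symmetric space, and $o\in X$ the point fixed by $K$.
Let $\De$ be the closed euclidean Weyl chamber
and $\mu:G\to\De$ the Cartan projection,
so that $\mu(g)$ is the $\De$-valued distance from $o$ to $go$.
We fix a face $\taumod$ of the spherical model chamber
which is invariant under the opposition involution $\iota$.
It corresponds to the nonempty $\iota$-invariant set $\theta$
of those simple roots which do not vanish identically on it.
Everything below depends on $\taumod$, and we mostly drop it from the terminology.

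Let $\F$ be the flag manifold of type $\taumod$, with a Riemannian metric.
We call its points \emph{flags}, and write $C(\tau)\subset\F$ for the set of flags opposite to $\tau$.
For $x\in X$ and $\tau\in\F$, the \emph{Weyl cone} $V(x,\tau)$
is the union of the euclidean Weyl chambers with tip $x$ whose visual boundary contains $\tau$.
(In \cite{KLP} it is denoted $V(x,\operatorname{st}(\tau))$.)
We define the \emph{gap}
\[
m(g)=\min_{\la\in\theta}\la(\mu(g)),\qquad m(go,g'o)=m(g^{-1}g').
\]
Up to a bounded factor, $m(g)$ is the distance of $\mu(g)$ from the walls $\ker\la$, $\la\in\theta$.
If $m(x,y)>0$, there are unique flags $\tau_\pm$ with $y\in V(x,\tau_+)$ and $x\in V(y,\tau_-)$.
The \emph{diamond} with tips $x,y$ is then
\[
\diamondsuit(x,y)=V(x,\tau_+)\cap V(y,\tau_-).
\]

For each $g\in G$ we choose a flag $U(g)$ with $go\in V(o,U(g))$.
A sequence $(g_n)$ in $G$ is \emph{regular} if $m(g_n)\to+\infty$.
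It \emph{flag converges} to $\tau\in\F$, written $g_n\to\tau$,
if it is regular and $U(g_n)\to\tau$.
A subgroup $\Ga<G$ is \emph{regular} if all its sequences of distinct elements are.
Its \emph{limit set} $\La\subset\F$ consists of the flag limits of sequences in $\Ga$,
and $\Ga$ is \emph{antipodal} if the flags in $\La$ are pairwise opposite.
Finally, the \emph{expansion factor} of $g\in G$ at $\tau\in\F$ is
\[
\eps(g,\tau)=\|(dg_\tau)^{-1}\|^{-1}.
\]

The conditions to be compared are the following.

\medskip
1.\ $\Ga$ is \emph{asymptotically embedded}
if it is regular, antipodal and word hyperbolic,
and there is an equivariant homeomorphism $\al:\geo\Ga\to\La$.

2.\ $\Ga$ is a \emph{convergence subgroup}
if each sequence of distinct elements has a subsequence which, for some $\tau_\pm\in\F$,
converges to the constant $\tau_+$ locally uniformly on $C(\tau_-)$.
It is \emph{expanding} at $\La$ if for each $\xi\in\La$ there are $\ga\in\Ga$ and $c>1$
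such that $d(\ga\si,\ga\si')\geq c\,d(\si,\si')$ for all $\si,\si'\in\F$ near $\xi$.
It is \emph{CEA} if it is a convergence subgroup, expanding at $\La$, and antipodal.

3.\ Let $\Ga$ be word hyperbolic.
A \emph{boundary embedding} is a continuous equivariant map $\beta:\geo\Ga\to\F$
taking distinct points to opposite flags.
$\Ga$ is \emph{Anosov} if there are such a map $\beta$ and constants $\kappa,C>0$ with
\begin{equation}\label{eq:anosov}
\log\eps\bigl(r(n)^{-1},\beta(r(+\infty))\bigr)\geq\kappa n-C
\end{equation}
for all $n\geq0$ and all discrete geodesic rays $r$ in $\Ga$ starting at $e$.
It is \emph{non-uniformly Anosov} if, for some $\beta$ and each such ray,
the left-hand side of \eqref{eq:anosov} is merely unbounded above.

4.\ $\Ga$ is \emph{conical} if each $\tau\in\La$ is the flag limit of a sequence $(\ga_n)$ in $\Ga$
such that the points $\ga_no$ stay at bounded distance from a cone $V(x,\tau)$.
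It is \emph{RCA} if it is regular, conical and antipodal.

5.\ $\Ga$ is \emph{Morse} if it is regular and word hyperbolic,
and there is $\rho>0$ with the following property.
For each discrete geodesic segment in $\Ga$, from $\ga$ to $\ga'$ say,
its image in the orbit $\Ga o$ lies within distance $\rho$ of a diamond $\diamondsuit(x,y)$
with $d(x,\ga o),\,d(y,\ga'o)\leq\rho$.
$\Ga$ is \emph{URU} if it is finitely generated,
its orbit map is a quasiisometric embedding,
and $\liminf m(\ga_n)/d(o,\ga_no)>0$ for all sequences of distinct elements.

\medskip
\emph{Nonelementary} means $|\geo\Ga|\geq3$ for the two Anosov conditions, and $|\La|\geq3$ otherwise.

\begin{eqthm}[{Kapovich--Leeb--Porti \cite[Thm.\ 1.1]{KLP}}]\label{thm:main}
For nonelementary subgroups $\Ga<G$, the following conditions are equivalent:

(i) $\taumod$-asymptotically embedded

(ii) $\taumod$-CEA

(iii) $\taumod$-Anosov

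(iv) non-uniformly $\taumod$-Anosov

(v) $\taumod$-RCA

(vi) $\taumod$-Morse

\noindent
Such subgroups are $\taumod$-URU, and the boundary maps in (i), (iii) and (iv) are the same.
\end{eqthm}

The proof gives the following at no extra cost. We have not found it in the literature.

\begin{add}\label{add:main}
The theorem remains true if antipodality is deleted from (ii) and (v).
\end{add}

We prove a single cycle of implications,
\[
\text{(ii)}\Ra\text{(i)}\Ra\text{(iv)}\Ra\text{(iii)}\Ra\text{(vi)}\Ra\text{(v)}\Ra\text{(ii)}.
\]
It is short because the gap can be read off from differentials on $\F$, which we do in two ways.

The first is a \emph{descent} (Lemma~\ref{lem:descent}).
If $\ga\in\Ga$ is large and $s$ expands near $U(\ga)$,
then the gap of $s\ga$ is smaller than that of $\ga$ by a definite amount.
So an expanding regular subgroup is finitely generated and has linearly growing gap.
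As this is known at the outset, hyperbolicity and the boundary map
come from summing a geometric series.

The second is a description of \emph{Weyl cones by one inequality} (Lemma~\ref{lem:cone}).
The logarithm of the expansion factor at $\tau$ is a superadditive function $h_\tau(x,y)$ on $X\times X$.
Within a parallel set, the cone $V(x,\tau)$ is the set where $h_\tau(x,\cdot)\geq0$,
and there $h_\tau$ equals the gap.
Thus the Anosov inequality says almost literally that geodesics follow diamonds.

\begin{rem}[Earlier proofs]
(i) The proof in \cite{KLP} rests on the convexity, nestedness and separation of Weyl cones,
and on expansion estimates obtained from horocycles and Jacobi fields.
The separation uses the comparison of triangles in symmetric spaces and euclidean buildings from \cite{KLM}.
Here all of this is replaced by Lemmas~\ref{lem:cone} and~\ref{lem:contr} and the chain rule.
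Hyperbolicity is obtained in \cite{KLP} from Bowditch's theorem \cite{Bo} on uniform convergence groups,
as it is in recent accounts such as \cite{CZZ}.
We do not use that theorem.

(ii) Related equivalences were proved by Gu\'eritaud, Guichard, Kassel and Wienhard \cite{GGKW},
who assume that $\Ga$ is hyperbolic and work with its flow space,
and by Bochi, Potrie and Sambarino \cite{BPS},
who use linear representations, the Bochi--Gourmelon theorem \cite{BG} and again \cite{Bo}.
See \cite{Gu} for a survey.

(iii) It is also known that URU implies Morse \cite{mlem,BPS},
and that (iii) agrees with the original definition by flows \cite[\S5.11]{KLP}.
These facts are not part of Theorem~\ref{thm:main}. We neither use nor reprove them.
\end{rem}

\begin{rem}[Borrowed ideas]
(i) Lemma~\ref{lem:cone} is an exact form of the estimates for transvections in \cite[\S2.11]{KLP}.
The Cartan decomposition of the Levi subgroup was applied to Anosov representations in \cite{GW,GGKW}.
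The material of section~\ref{sec:reg} is essentially known,
see \cite[\S3]{Be}, \cite[\S4]{KLP}, \cite[\S5]{GGKW} and the appendix of \cite{BPS}.

(ii) The iteration of expanding elements is Sullivan's \cite[\S9]{Su},
compare \cite[\S3.4]{KLP}.
Our descent applies his idea to group elements instead of limit points.
The summation which follows is due to Floyd \cite{Fl} and Karlsson \cite{Ka}.
The passage from there to slim triangles follows Gerasimov and Potyagailo,
who used it in the appendix of \cite{GP} to reprove Bowditch's theorem.
They need Gerasimov's theory of Floyd maps as input, and for us the descent takes its place.

(iii) The compactness arguments in Propositions~\ref{prop:unif} and~\ref{prop:morse}
are those of \cite[\S\S5.2, 5.8]{KLP},
and section~\ref{sec:con} also follows the route taken in that paper.
\end{rem}

\section{Geometry of Weyl cones}

In this section we list the structure theory that we need
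and express Weyl cones in terms of expansion.

\subsection{Cartan decompositions and flags}\label{sec:lie}

Let $\fa\supset\De$ be the Cartan subspace and $\Pi\supseteq\theta$ the set of simple restricted roots.
Let $\Si$ be the set of positive roots outside the span of $\Pi-\theta$, and put
\[
\fn=\bigoplus_{\la\in\Si}\fg_{-\la},\qquad
\De_L=\{H\in\fa:\la(H)\geq0\text{ for all }\la\in\Pi-\theta\}.
\]
Let $\tau_0,\hat\tau_0\in\F$ be the flags at infinity of the chambers $\exp(\De)o$ and $\exp(-\De)o$.
Their stabilizers are opposite parabolic subgroups.
These intersect in the Levi subgroup $L$, which normalizes $\fn$.
The group $K$ is transitive on $\F$, and $K_L=K\cap L$ is the stabilizer in $K$ of either flag.
We use the following standard facts,
see \cite[Ch.\ VII]{Kn} and, for the inequality in (L1), \cite[\S2.3]{GGKW}.

\begin{itemize}
\item[(L1)] Each $g\in G$ can be written as $g=ke^{\mu(g)}k'$ with $k,k'\in K$.
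One has $\mu(g^{-1})=\iota\mu(g)$ and $\|\mu(agb)-\mu(g)\|\leq\|\mu(a)\|+\|\mu(b)\|$.

\item[(L2)] $L=K_L\exp(\De_L)K_L$.

\item[(L3)] The pairs of opposite flags form the open orbit $G(\hat\tau_0,\tau_0)\cong G/L$ in $\F\times\F$.
The map $\phi(Y)=\exp(Y)\tau_0$ is a diffeomorphism from $\fn$ onto the open dense subset $C(\hat\tau_0)\subset\F$.
\end{itemize}

By (L1), we have $m(g^{-1})=m(g)$,
and $m(x,y)$ changes by a bounded amount when $x$ and $y$ are moved a bounded distance.

Weyl cones are $G$-equivariant, $G$ is transitive on $X\times\F$, and by definition
\[
V(o,\tau_0)=K_L\exp(\De)o,\qquad V(o,\hat\tau_0)=K_L\exp(-\De)o .
\]
In particular, if $g=ke^{\mu(g)}k'$ and $m(g)>0$, then
\begin{equation}\label{eq:U}
U(g)=k\tau_0,\qquad U(g^{-1})=k'^{-1}\hat\tau_0 .
\end{equation}
The \emph{parallel set} of a pair of opposite flags is $P(g\hat\tau_0,g\tau_0)=gLo\subset X$.

The Killing form and the Cartan involution give a $K$-invariant scalar product on $\fg$
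for which the root spaces are orthogonal.
We equip $\F$ with the $K$-invariant Riemannian metric for which $d\phi_0:\fn\to T_{\tau_0}\F$ is an isometry.
This choice is harmless.
The Anosov conditions do not depend on the metric because $\F$ is compact,
and expansion at $\La$ does not by Lemma~\ref{lem:iter} below.

For $g\in L$ and $H\in\fa$ we have
\begin{equation}\label{eq:lin}
g\,\phi(Y)=\phi(\Ad(g)Y),\qquad
-\log\|\Ad(e^H)|_\fn\|=\min_{\la\in\Si}\la(H).
\end{equation}
Note that $\theta\subseteq\Si$, and that each root in $\Si$ is a sum of simple roots at least one of which is in $\theta$.
Hence
\begin{equation}\label{eq:min}
\min_{\la\in\Si}\la(H)=m(e^H)\qquad\text{for }H\in\De.
\end{equation}

\subsection{Cones and expansion}

Each point $x=go$ of $X$ defines a Riemannian metric $|v|_x=|dg^{-1}(v)|$ on $\F$.
We compare these metrics at a flag $\tau$ by putting
\[
h_\tau(x,y)=\log\min_{0\neq v\in T_\tau\F}\frac{|v|_y}{|v|_x},
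\qquad\text{so that}\qquad h_\tau(o,go)=\log\eps(g^{-1},\tau).
\]
This function of $(\tau,x,y)$ is continuous, $G$-invariant and \emph{superadditive}:
\begin{equation}\label{eq:super}
h_\tau(x,z)\geq h_\tau(x,y)+h_\tau(y,z).
\end{equation}
By invariance and compactness, $|h_\tau(x,y)|$ is bounded in terms of $d(x,y)$.
So by \eqref{eq:super}, $h_\tau(x,y)$ also changes by a uniformly bounded amount
when $x$ and $y$ are moved a bounded distance.

\begin{lem}[Cones via expansion]\label{lem:cone}
(i) If $y\in V(x,\tau)$, then $h_\tau(x,y)=m(x,y)$.

(ii) If $x,y\in P(\hat\tau,\tau)$ and $h_\tau(x,y)\geq0$, then $y\in V(x,\tau)$ and $x\in V(y,\hat\tau)$.
\end{lem}

\begin{proof}
We may assume that $x=o$, $\tau=\tau_0$ and, in (ii), $\hat\tau=\hat\tau_0$.
Then $y=ke^Ho$ with $k\in K_L$, where $H\in\De$ in (i) and, by (L2), $H\in\De_L$ in (ii).
By \eqref{eq:lin},
\[
h_{\tau_0}(o,y)=-\log\|\Ad(ke^H)|_\fn\|=\min_{\la\in\Si}\la(H).
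\]
Now (i) follows from \eqref{eq:min}.
In (ii), the roots in $\theta$ are nonnegative on $H$ by hypothesis,
and the other simple roots are because $H\in\De_L$.
So $H\in\De$.
Hence $y\in V(o,\tau_0)$ and $o=ke^He^{-H}o\in ke^HV(o,\hat\tau_0)=V(y,\hat\tau_0)$.
\end{proof}

\section{Dynamical and coarse preliminaries}

\subsection{Expanding actions}

\begin{lem}[Iterated expansion]\label{lem:iter}
Let $\Ga<G$ preserve a compact subset $\La\subset\F$.
For any Riemannian metric on $\F$, the following are equivalent:

(i) $\Ga$ is expanding at $\La$.

(ii) There are a finite subset $S_0\subset\Ga$ and constants $c>1$, $\eta>0$
such that for all $\xi\in\La$ and $n\geq1$, some product $g_n$ of $n$ elements of $S_0$ satisfies
\begin{equation}\label{eq:iter}
d(g_n\xi,g_n\si)\geq\min\bigl(c^nd(\xi,\si),\eta\bigr)\qquad\text{for all }\si\in\F,
\end{equation}
and hence $\eps(g_n,\xi)\geq c^n$.

(iii) $\sup_{\ga\in\Ga}\eps(\ga,\xi)=+\infty$ for all $\xi\in\La$.

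\noindent
In particular, (i) does not depend on the metric.
\end{lem}

\begin{proof}
(i)$\Ra$(ii).
Cover $\La$ by finitely many open subsets of $\F$,
each of which is expanded by an element of $\Ga$, with a common factor $c>1$.
Let $S_0$ consist of these elements.
There is $\delta>0$ such that each ball $B(\xi,\delta)$, $\xi\in\La$, lies in one of the subsets.
By compactness, there is $\eta>0$ such that the elements of $S_0$
map pairs at distance $\geq\delta$ to pairs at distance $\geq\eta$.
This gives \eqref{eq:iter} for $n=1$.
To pass from $n$ to $n+1$, apply the case $n=1$ at the point $g_n\xi\in\La$.

(ii)$\Ra$(iii) is clear.
For (iii)$\Ra$(i), note that if $\eps(\ga,\xi)>c>1$,
then $\ga^{-1}$ is $c^{-1}$-Lipschitz on a small convex ball around $\ga\xi$.
\end{proof}

\subsection{Word hyperbolic groups}

Let $\Ga$ be a finitely generated group with a word metric, and write $|\ga|=d(e,\ga)$.
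Segments, rays and lines in $\Ga$ are always discrete geodesics.
We call them \emph{normalized} if they pass through $e$ at time $0$.
Since balls are finite, every sequence of normalized geodesics subconverges pointwise.

The group is \emph{word hyperbolic} if each side of each geodesic triangle
lies in a uniform neighborhood of the other two sides.
We then use the following basic facts, see \cite[Ch.\ III.H]{BH} and, for (H3), \cite{Tu}.

\begin{itemize}
\item[(H1)] $\ol\Ga=\Ga\sqcup\geo\Ga$ is a compact metrizable $\Ga$-space.
Each point of $\geo\Ga$ is the limit of a normalized ray.
Limits in $\geo\Ga$ of sequences in $\Ga$ are not affected by bounded perturbation.
If $(\ga_n)$ and $(\ga_n')$ have the same limit in $\geo\Ga$,
then the distance from $e$ to any segment joining $\ga_n$ and $\ga'_n$ tends to infinity.

\item[(H2)] Two points of $\geo\Ga$ are the ends of a line iff they are distinct.
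If normalized geodesics converge pointwise, then their endpoints converge in $\ol\Ga$ to those of the limit.

\item[(H3)] If $\ga_n^{\pm1}\to\zeta_\pm\in\geo\Ga$,
then $\ga_n\zeta\to\zeta_+$ for all $\zeta\in\geo\Ga-\{\zeta_-\}$.

\item[(H4)] If $\Ga$ is infinite, there is $D$ such that each segment, from $\ga$ to $\ga'$ say,
lies in the $D$-neighborhood of a piece $l([i,j])$ of a line $l$,
with $d(\ga,l(i)),\,d(\ga',l(j))\leq D$.\footnote{By homogeneity there are lines through $\ga$ and through $\ga'$.
This settles the case of short segments.
In general, one half of each of these lines continues the segment with uniformly bounded Gromov product at the junction.
For long segments the resulting path is a uniform quasigeodesic, and so is uniformly close to a line.}
\end{itemize}

\section{Regular sequences and contraction}\label{sec:reg}

In the chart $\phi$, the Cartan decomposition turns each element of $G$ into a linear map of norm $e^{-m(g)}$.
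All we need to know about regular sequences follows from this.

\subsection{Contraction rates}

\begin{lem}[Contraction]\label{lem:contr}
Let $(g_n)$ be a sequence in $G$.

(i) If $g_n^{\pm1}\to\tau_\pm$, then, uniformly for $\si$ in compact subsets of $C(\tau_-)$,
\[
d(g_n\si,U(g_n))=O(e^{-m(g_n)}),\qquad \|(dg_n)_\si\|=O(e^{-m(g_n)}).
\]

(ii) In this case there is a flag $\si\in C(\tau_-)$, depending only on $\tau_-$,
with $e^{m(g_n)}\|(dg_n)_\si\|\to1$.

(iii) If the maps $g_n$ converge pointwise to a constant $\tau$ on a nonempty open subset of $\F$,
then $(g_n)$ is regular and $g_n\to\tau$.
\end{lem}

\begin{proof}
Write $g_n=k_ne^{\mu(g_n)}k'_n$ and $A_n=\Ad(e^{\mu(g_n)})|_\fn$.
By \eqref{eq:lin} and \eqref{eq:min}, $\|A_n\|=e^{-m(g_n)}\leq1$.
It suffices to verify each assertion along a subsequence of any given subsequence.
So we may assume that $k_n\to k$, $k_n'\to k'$ and $A_n\to A$.
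For $\si$ in a compact subset of $C(k'^{-1}\hat\tau_0)$ and for large $n$,
the vectors $\phi^{-1}(k'_n\si)$ are defined and uniformly bounded, and
\begin{equation}\label{eq:chart}
g_n\si=k_n\,\phi\bigl(A_n\,\phi^{-1}(k_n'\si)\bigr).
\end{equation}

In (i), we have $\tau_-=k'^{-1}\hat\tau_0$ and $U(g_n)=k_n\phi(0)$ for large $n$, by \eqref{eq:U}.
Both estimates follow from \eqref{eq:chart}.

For (ii), take $\si=k'^{-1}\tau_0$.
It depends only on $\tau_-$, because $\tau_0$ and $\hat\tau_0$ have the same stabilizer in $K$.
Since $\phi^{-1}(k'_n\si)\to0$ and $d\phi_0$ is an isometry,
differentiating \eqref{eq:chart} gives $\|(dg_n)_\si\|/\|A_n\|\to1$.

In (iii), the given open set meets the dense open set $C(k'^{-1}\hat\tau_0)$.
Passing to the limit in \eqref{eq:chart}, we see that the linear map $A$ is constant on a nonempty open set.
So $A=0$, that is, $m(g_n)\to+\infty$, and $\tau=k\tau_0=\lim U(g_n)$.
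\end{proof}

Every regular sequence has a subsequence with $g_n^{\pm1}\to\tau_\pm$ for some flags $\tau_\pm$.
Parts (i) and (iii) therefore give:

\begin{cor}\label{cor:regconv}
A subgroup of $G$ is regular iff it is a convergence subgroup.
\end{cor}

\subsection{Stability of flag limits}

\begin{lem}[Bounded perturbations]\label{lem:pert}
(i) If $g_n\to\tau$, if $a_n\to a$ in $G$, and if $(b_n)$ is bounded in $G$, then $a_ng_nb_n\to a\tau$.

(ii) Let $(g_n)$ be regular, and suppose that $d(o,x_n)$ and $d(g_no,V(x_n,\tau_n))$ are bounded.
Then $g_n\to\tau$ iff $\tau_n\to\tau$.

(iii) For each $s\in G$ there is $C>0$ such that $d(U(g),U(gs))\leq Ce^{-m(g)}$ for all $g\in G$.
\end{lem}

\begin{proof}
(i) We may again pass to subsequences and assume that $g_n^{-1}\to\tau_-$ and $b_n\to b$.
By Lemma~\ref{lem:contr}(i), the maps $a_ng_nb_n$ converge to $a\tau$ on $b^{-1}C(\tau_-)$.
Apply Lemma~\ref{lem:contr}(iii).

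(ii) We can write $g_n=a_ne^{H_n}b_n$ with $H_n\in\De$, with $a_n(o,\tau_0)=(x_n,\tau_n)$,
and with $(a_n),(b_n)$ bounded.
Then $(e^{H_n})$ is regular, so $e^{H_n}\to\tau_0$.
By (i), along any subsequence with $a_n\to a$, both $g_n$ and $\tau_n$ converge to $a\tau_0$.

(iii) Otherwise $e^{m(g_n)}d(U(g_n),U(g_ns))\to+\infty$ for some sequence $(g_n)$.
It is regular since $\F$ is bounded, and we may assume that $g_n^{\pm1}\to\tau_\pm$.
By (i), $g_ns\to\tau_+$ and $(g_ns)^{-1}\to s^{-1}\tau_-$.
Fix $\si\in C(\tau_-)$.
By Lemma~\ref{lem:contr}(i), and since $m(g_ns)-m(g_n)$ is bounded,
the flag $g_n\si=(g_ns)(s^{-1}\si)$ has distance $O(e^{-m(g_n)})$ from both $U(g_n)$ and $U(g_ns)$.
This is a contradiction.
\end{proof}

The limit set of a regular subgroup is compact, being the set of accumulation points of the family $(U(\ga))_{\ga\in\Ga}$.
It is $\Ga$-invariant by part (i).

\section{Dynamical and geometric properties of subgroups}

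We now go around the cycle.
Only its first implication, in section~\ref{sec:exp}, takes several steps.
For sequences in a hyperbolic subgroup, convergence to a point of $\geo\Ga$ is meant in $\ol\Ga$,
and convergence to a point of $\F$ is flag convergence.

\subsection{Expansion implies asymptotic embeddedness}\label{sec:exp}

Throughout this section, $\Ga<G$ is regular and expanding at its limit set $\La$.
We do not assume antipodality, nor anything about the size of $\La$.
Let $S_0$, $c$ and $\eta$ be as in Lemma~\ref{lem:iter}, and put $\kappa=\frac12\log c$.

\begin{lem}[Descent]\label{lem:descent}
$\Ga$ has a finite generating set for which $m(\ga)\geq\kappa(|\ga|-1)$ for all $\ga\in\Ga$.
\end{lem}

\begin{proof}
Let $E$ be the set of those $\ga\in\Ga$ for which $m(s\ga)>m(\ga)-\kappa$ for all $s\in S_0$.
We claim that $E$ is finite.
If not, it contains a sequence with $\ga_n^{\pm1}\to\tau_\pm\in\La$.
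Choose $s\in S_0$ with $\eps(s,\tau_+)\geq c$.
By Lemma~\ref{lem:pert}(i), $s\ga_n\to s\tau_+$ and $(s\ga_n)^{-1}\to\tau_-$.
So Lemma~\ref{lem:contr}(ii) applies to $(\ga_n)$ and $(s\ga_n)$ with the same flag $\si$.
Since $\ga_n\si\to\tau_+$, the chain rule gives
\[
\liminf_n e^{m(\ga_n)-m(s\ga_n)}
=\liminf_n\frac{\|d(s\ga_n)_\si\|}{\|(d\ga_n)_\si\|}
\geq\lim_n\eps(s,\ga_n\si)\geq c>e^\kappa .
\]
This contradicts $\ga_n\in E$.

Now start with any $\ga\in\Ga$.
As long as we are outside $E$, we can lower the gap by at least $\kappa$
by multiplying on the left with an element of $S_0$.
Since gaps are nonnegative, we reach $E$ after at most $m(\ga)/\kappa$ steps.
So $S_0\cup E$, together with the inverses, is a generating set as required.
\end{proof}

We use this word metric for the rest of the section.

\begin{lem}[Distant geodesics look small]\label{lem:small}
There is a function $\omega$ with $\omega(R)\to0$ as $R\to+\infty$
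such that $\diam U(q)\leq\omega(R)$ for every geodesic $q\subset\Ga$ with $d(e,q)\geq R$.
In particular, every ray flag converges to a point of $\La$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:pert}(iii) and~\ref{lem:descent},
adjacent elements $\ga,\ga'$ satisfy $d(U(\ga),U(\ga'))\leq Ce^{-\kappa|\ga|}$ with a uniform constant $C$.
A geodesic contains at most $2j+1$ elements of length $j$.
So we can take $\omega(R)=C\sum_{j\geq R}(2j+1)e^{-\kappa j}$.
\end{proof}

\begin{lem}[Rays with a common limit]\label{lem:rays}
For each $\xi\in\La$ there are $R>0$ and a flag convergent sequence $(g_n)$ in $\Ga$ satisfying \eqref{eq:iter},
such that every normalized ray which flag converges to $\xi$ passes within distance $R$ of every $g_n^{-1}$.

In particular, for two such rays $r,r'$ there are $t_n,t_n'\to+\infty$ with $d(r(t_n),r'(t'_n))\leq2R$.
\end{lem}

\begin{proof}
Take $(g_n)$ from Lemma~\ref{lem:iter}.
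It leaves every finite set, because $\eps(g_n,\xi)\geq c^n$.
Passing to a subsequence preserves \eqref{eq:iter}, so we may assume that $g_n^{\pm1}\to\tau_\pm$.
Pick $\si\in C(\tau_-)-\{\xi\}$.
Then $d(g_n\si,U(g_n))\to0$, whereas $d(g_n\xi,g_n\si)\geq\eta$ for large $n$.
After discarding finitely many terms, we therefore have $d(U(g_n),g_n\xi)>\eta/2$ for all $n$.
Choose $R$ with $\omega(R)<\eta/2$.

Let $r$ be a normalized ray which flag converges to $\xi$.
The ray $g_nr$ starts at $g_n$ and flag converges to $g_n\xi$, so $\diam U(g_nr)>\eta/2$.
By Lemma~\ref{lem:small}, $d(g_n^{-1},r)=d(e,g_nr)<R$.
\end{proof}

Together, the last two lemmas yield:

\begin{thm}[Expanding implies asymptotically embedded]\label{thm:exp}
A regular subgroup $\Ga<G$ which is expanding at its limit set is asymptotically embedded.
The homeomorphism $\al:\geo\Ga\to\La$ can be chosen so that, for sequences in $\Ga$,
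\begin{equation}\label{eq:ext}
\ga_n\to\zeta\in\geo\Ga\quad\Longrightarrow\quad\ga_n\to\al(\zeta).
\end{equation}
\end{thm}

\begin{proof}
\emph{Hyperbolicity.}
Suppose that $\Ga$ is not hyperbolic.
Then for each $n$ there is a geodesic triangle with one side passing through $e$
and the other two sides at distance $\geq n$ from $e$.
After extraction, the first sides converge to a normalized line $l$.
Fix $j$ and take $n$ large.
Going around the $n$-th triangle, we can join $l(j)$ to $l(-j)$ by four segments at distance $\geq j$ from $e$.
Hence $d(U(l(j)),U(l(-j)))\leq4\omega(j)$, and the two halves of $l$ have the same flag limit.
Since $d(l(t),l(-t'))=t+t'$, this contradicts Lemma~\ref{lem:rays}.

\emph{The boundary map.}
If $\ga_n\to\zeta$ and $\ga_n'\to\zeta$,
then $d(U(\ga_n),U(\ga'_n))\to0$ by (H1) and Lemma~\ref{lem:small}.
As $\F$ is compact, it follows that \eqref{eq:ext} defines a map $\al:\geo\Ga\to\La$.
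Being the extension of $U$ by limits from the dense subset $\Ga\subset\ol\Ga$, it is continuous.
It is equivariant by Lemma~\ref{lem:pert}(i), and surjective because $\ol\Ga$ is compact.
By Lemma~\ref{lem:rays} and (H1), normalized rays with the same flag limit have the same endpoint in $\geo\Ga$.
So $\al$ is injective, and hence a homeomorphism.

\emph{Antipodality.}
Let $\xi\neq\xi'$ be limit flags, and let $(g_n)$ be the sequence given by Lemma~\ref{lem:rays} for $\xi$.
The elements $g_n^{-1}$ stay close to a ray ending at $\al^{-1}(\xi)$.
So $g_n^{-1}\to\al^{-1}(\xi)$, and thus $g_n^{-1}\to\xi$.
After extraction, $g_n\to\zeta\in\geo\Ga$, and thus $g_n\to\al(\zeta)$.
Fix $\si\in C(\xi)$.
Then $g_n\xi'\to\al(\zeta)$ by (H3), and $g_n\si\to\al(\zeta)$ by Lemma~\ref{lem:contr}(i).
Since $K$ is transitive on $\F$, there are $k_n\to e$ in $K$ with $k_ng_n\xi'=g_n\si$.
The elements $u_n=g_n^{-1}k_ng_n$ of $G$ satisfy $u_n\xi'=\si$ and, by \eqref{eq:iter},
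\[
\min\bigl(c^nd(\xi,u_n\xi),\eta\bigr)\leq d(g_n\xi,k_ng_n\xi)\to0 .
\]
So $u_n(\xi,\xi')\to(\xi,\si)$.
The set of opposite pairs is open and $G$-invariant, and hence contains $(\xi,\xi')$.
\end{proof}

\subsection{The Anosov conditions}

From here on, the word metric on $\Ga$ is arbitrary.

\begin{prop}[Asymptotically embedded implies non-uniformly Anosov]\label{prop:nonunif}
Let $\Ga$ be asymptotically embedded with $|\La|\geq3$,
and let $\al:\geo\Ga\to\La$ be any equivariant homeomorphism.
Then $\Ga$ is non-uniformly Anosov with boundary embedding $\al$.
\end{prop}

\begin{proof}
The map $\al$ is a boundary embedding because $\Ga$ is antipodal.
Let $r$ be a normalized ray with endpoint $\zeta$, and put $\ga_n=r(n)$.
After extraction, the geodesics $t\mapsto\ga_n^{-1}r(n+t)$, $t\geq-n$, converge to a line.
By (H2),
\[
\ga_n^{-1}\to\zeta_-,\qquad\ga_n^{-1}\zeta\to\zeta_+,\qquad\zeta_-\neq\zeta_+ .
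\]
After further extraction, $\ga_n^{\pm1}\to\tau_\pm\in\La$.
Since $|\La|\geq3$, there is $\zeta'\in\geo\Ga-\{\zeta\}$ with $\al(\zeta')\neq\tau_+$, and so $\al(\zeta')\in C(\tau_+)$.
The flags $\ga_n^{-1}\al(\zeta')$ converge to $\al(\zeta_-)$ by (H3), and to $\tau_-$ by Lemma~\ref{lem:contr}(i).
Hence $\tau_-=\al(\zeta_-)$,
and the flags $\si_n=\ga_n^{-1}\al(\zeta)$ converge to $\al(\zeta_+)\in C(\tau_-)$.
By Lemma~\ref{lem:contr}(i),
$\eps(\ga_n^{-1},\al(\zeta))=\|(d\ga_n)_{\si_n}\|^{-1}\to+\infty$ along our subsequence.
\end{proof}

\begin{prop}[Uniformity]\label{prop:unif}
A non-uniformly Anosov subgroup is Anosov, with the same boundary embedding $\beta$.
\end{prop}

\begin{proof}
For a ray $r$, put $f_r(i,j)=h_{\beta(r(+\infty))}(r(i)o,r(j)o)$.
If $r$ is normalized, then $f_r(0,n)$ is the left-hand side of \eqref{eq:anosov}.
It depends continuously on $r$ by (H2).
By hypothesis, the open sets $\{r:f_r(0,n)>1\}$, $n\geq1$, cover the compact space of normalized rays.
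So for some $T$ those with $n\leq T$ already cover it.

Applying this to normalized translates of subrays,
we find on every ray times $0=n_0<n_1<\cdots$ with $n_{k+1}-n_k\leq T$ and $f_r(n_k,n_{k+1})>1$.
For $n_k\leq n<n_{k+1}$, superadditivity \eqref{eq:super} gives
\[
f_r(0,n)\geq k+f_r(n_k,n)\geq\frac nT-1+f_r(n_k,n).
\]
The last term is uniformly bounded because $n-n_k\leq T$.
\end{proof}

\subsection{The Morse condition}

\begin{prop}[Anosov implies Morse and URU]\label{prop:morse}
Let $\Ga$ be a nonelementary Anosov subgroup with boundary embedding $\beta$.
Then $\Ga$ is Morse and URU.
Moreover, every line $l$ satisfies $l(n)\to\beta(l(+\infty))$ as $n\to+\infty$,
and so $\beta(\geo\Ga)\subseteq\La$.
\end{prop}

\begin{proof}
For a line $l$, put $\tau_\pm=\beta(l(\pm\infty))$.
As $l$ ranges over the compact space of normalized lines,
$(\tau_-,\tau_+)$ ranges over a compact subset of $G/L$, by (H2) and (L3).
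This subset is contained in the image of a compact subset of $G$,
so $d(o,P(\tau_-,\tau_+))$ is uniformly bounded.
By equivariance, for every line $l$ there are points $x_n\in P(\tau_-,\tau_+)$ uniformly close to $l(n)o$.
Applied to the subrays of $l$, inequality \eqref{eq:anosov} becomes
\[
h_{\tau_+}(x_i,x_j)\geq\kappa(j-i)-C'\qquad(i\leq j)
\]
with $C'>0$ independent of $l$.
Fix an integer $T>C'/\kappa$.
For $j-i\geq T$, Lemma~\ref{lem:cone} gives
\begin{equation}\label{eq:nest}
x_j\in V(x_i,\tau_+),\qquad x_i\in V(x_j,\tau_-),\qquad m(x_i,x_j)\geq\kappa(j-i)-C'>0 .
\end{equation}

Now consider a segment from $\ga$ to $\ga'$, and choose $l$ and $i\leq j$ as in (H4).
By \eqref{eq:nest},
\[
x_i,\dots,x_j\in V(x_{i-T},\tau_+)\cap V(x_{j+T},\tau_-)=\diamondsuit(x_{i-T},x_{j+T}).
\]
So the image of the segment is uniformly close to this diamond,
whose tips are uniformly close to $\ga o$ and $\ga'o$.
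The gap estimate in \eqref{eq:nest}, applied to the tips, shows that
\[
m(\ga)\geq\kappa|\ga|-C''\qquad\text{for all }\ga\in\Ga
\]
with a uniform constant $C''$.
Hence $\Ga$ is regular, and therefore Morse.
Since also $m(\ga)=O(d(o,\ga o))$ and $d(o,\ga o)=O(|\ga|)$, it is URU.
Finally, $l(n)o$ stays close to $V(x_0,\tau_+)$ for $n\geq T$,
so $l(n)\to\tau_+$ by Lemma~\ref{lem:pert}(ii).
\end{proof}

\subsection{Conical limit flags}\label{sec:con}

\begin{prop}[Morse implies conical]\label{prop:con}
Every Morse subgroup is conical.
\end{prop}

\begin{proof}
Let $\ga_n\to\tau\in\La$, and join $e$ to $\ga_n$ by a normalized segment $q_n$.
Its image $q_no$ lies within distance $\rho$ of a diamond,
and hence of a cone $a_nV(o,\tau_0)$, where $a_n\in G$ and $d(o,a_no)\leq\rho$.
By Lemma~\ref{lem:pert}(ii), $a_n\tau_0\to\tau$.
After extraction, $a_n\to a$ and the $q_n$ converge to a ray $r$.
Then every point $r(j)o$ lies within distance $\rho$ of $aV(o,\tau_0)=V(ao,\tau)$.
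By the same lemma, $r(j)\to\tau$.
\end{proof}

\begin{prop}[Conical implies expanding]\label{prop:conexp}
Every regular conical subgroup is expanding at its limit set.
\end{prop}

\begin{proof}
Let $\tau\in\La$.
Take $\ga_n\to\tau$ with $\ga_no$ at bounded distance from points $y_n\in V(x,\tau)$.
By Lemma~\ref{lem:cone}(i),
\[
\log\eps(\ga_n^{-1},\tau)=h_\tau(x,y_n)+O(1)=m(x,y_n)+O(1)=m(\ga_n)+O(1)\to+\infty .
\]
Apply Lemma~\ref{lem:iter}.
\end{proof}

\subsection{Equivalence of the six conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Addendum~\ref{add:main}]
Let (ii$'$) and (v$'$) be conditions (ii) and (v) without antipodality.
By Corollary~\ref{cor:regconv}, (ii$'$) says that $\Ga$ is regular and expanding at $\La$.
Theorem~\ref{thm:exp} and Propositions~\ref{prop:nonunif}, \ref{prop:unif}, \ref{prop:morse}, \ref{prop:con} and~\ref{prop:conexp}
give, in this order,
\[
\text{(ii$'$)}\Ra\text{(i)}\Ra\text{(iv)}\Ra\text{(iii)}\Ra\text{(vi)}\Ra\text{(v$'$)}\Ra\text{(ii$'$)}.
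\]
Being nonelementary is preserved at the two places where its meaning changes,
because $\geo\Ga\cong\La$ in (i), and $\beta$ embeds $\geo\Ga$ into $\La$ in (iii).
Since (i) includes antipodality, (ii) and (v) are equivalent to these conditions as well.
The URU property is part of Proposition~\ref{prop:morse}.

Every boundary map for (i) is one for (iv), and every boundary map for (iv) is one for (iii),
by Propositions~\ref{prop:nonunif} and~\ref{prop:unif}.
Let $\beta$ be a boundary map for (iii), and let $\al$ be the map satisfying \eqref{eq:ext}.
Each $\zeta\in\geo\Ga$ is the forward end of a line $l$,
and by Proposition~\ref{prop:morse} both $\beta(\zeta)$ and $\al(\zeta)$ are the flag limit of $l(n)$.
So $\beta=\al$.
\end{proof}

\begin{rem}
The implications (v$'$)$\Ra$(ii$'$)$\Ra$(i) were proved for limit sets of any size.
The boundary of a hyperbolic group is never a single point.
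Hence no RCA or CEA subgroup has exactly one limit flag, a case left open in \cite[\S5.9]{KLP}.
\end{rem}

\end{document}
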